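\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\cc}{cc}
\newcommand{\LP}{\operatorname{OPT}_{\mathrm{LP}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bounded-Degree TSP Below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounded-degree traveling salesperson problem asks for a cheapest connected spanning Eulerian multigraph in which every vertex $v$ has degree at most $b_v$. Friggstad and Mousavi obtained the Christofides ratio $3/2$ with a constant additive violation of the degree bounds \cite{fm22}, and Lee, Kwak, and An reduced the violation to $2$ \cite{lka26}. In this paper, we go below $3/2$. For every fixed $0<\gamma\leq1$, we give a randomized polynomial-time algorithm whose tour has degree at most $(1+\gamma)b_v+28$ at every vertex and expected cost at most $3/2-4\cdot10^{-19}\gamma^2$ times the optimum of the natural LP. When the bounds $b_v$ are at most a constant, the ratio is a constant below $3/2$ and every degree is at most $b_v+28$.
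\end{abstract}

\section{Introduction}

In the graph formulation of the traveling salesperson problem, we look for a cheapest closed walk through all vertices of a weighted graph. The algorithm of Christofides and Serdyukov has ratio $3/2$ \cite{christofides76,serdyukov78}, also against the subtour LP \cite{wolsey80}. Karlin, Klein, and Oveis Gharan (KKO) lowered both the ratio and the bound on the integrality gap by sampling a maximum-entropy spanning tree \cite{kko21,kko22}. Their saving of $10^{-36}$ was increased by Gurvits, Klein, and Leake \cite{gkl24} and then by Song, who reached $2.78\cdot10^{-18}$ \cite{song26}. Ratios below $3/2$ have since been obtained for path TSP \cite{tvz22}, the rural postman problem \cite{rural26}, and prize-collecting TSP \cite{alimi26}.

The \emph{bounded-degree TSP} limits how often the walk may pass through each vertex. The input is a graph $G=(V,E)$, costs $c\geq0$, and an even integer $b_v\geq2$ for every vertex. A \emph{tour} is a multiset of edges that connects $V$ and has even degree everywhere. We want a cheapest tour with degree at most $b_v$ at each $v$. The natural relaxation is
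\begin{equation}\label{eq:lp}
\LP:=\min\{c(x):\ x\geq0,\quad x(\delta(S))\geq2\ \ (\varnothing\ne S\subsetneq V),\quad x(\delta(v))\leq b_v\ \ (v\in V)\}.
\end{equation}
For $b\equiv2$ the feasible tours are the Hamiltonian cycles of $G$, so a polynomial-time algorithm must be allowed to exceed the bounds unless $\mathrm P=\mathrm{NP}$. Friggstad and Mousavi \cite{fm22} obtained ratio $3/2$ with a constant additive violation. Lee, Kwak, and An \cite{lka26} obtained the same ratio with violation $2$, which is the smallest positive value that parity allows.

The improvement for ordinary TSP does not carry over directly. Shortcutting is unavailable, because a shortcut still passes through the skipped vertex. A max-entropy tour derived from a solution of Eq.~\eqref{eq:lp} can have expected degree close to $3b_v/2$, and its degrees have no deterministic bound. One can force such a bound by first rounding a large multiple of the LP solution with the theorem of Kumar and Swamy \cite{ks25} and then solving TSP in the support. To keep a saving of $\varepsilon$, however, this approach needs degrees of order $b_v/\varepsilon$, which is about $10^{18}b_v$ with the present constants. To our knowledge, no algorithm with ratio below $3/2$ and degrees close to $b_v$ was known.

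\subsection{Our result}

We show that a ratio below $3/2$ is compatible with nearly tight degrees.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
For every fixed $0<\gamma\leq1$, a randomized polynomial-time algorithm finds a tour of expected cost at most $(3/2-4\cdot10^{-19}\gamma^2)\LP$ in which every vertex $v$ has degree at most $(1+\gamma)b_v+28$.
\end{theorem}

The degree guarantee holds in every run. For example, in a weighted Hamiltonian graph we find a closed spanning walk that visits no vertex more than $15$ times, and its expected cost is at most $3/2-4\cdot10^{-19}$ times that of the cheapest Hamiltonian cycle.

\begin{table}[ht]
\centering
\caption{Guarantees for bounded-degree TSP. Here $b_*:=\max_v b_v$.}
\begin{tabular}{lllll}
\toprule
Year & Authors & Reference & Cost ratio & Degree at $v$\\
\midrule
2022 & Friggstad and Mousavi & \cite{fm22} & $3/2$ & $b_v+O(1)$\\
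2026 & Lee, Kwak, and An & \cite{lka26} & $3/2$ & $b_v+2$\\
2026 & This work & Theorem~\ref{thm:main} & $3/2-4\cdot10^{-19}\gamma^2$ & $(1+\gamma)b_v+28$\\
2026 & This work & Theorem~\ref{thm:main} & $3/2-1.6\cdot10^{-18}/b_*^2$ & $b_v+28$\\
\bottomrule
\end{tabular}
\end{table}

We do not reach the optimal violation $2$. For unbounded $b_v$, we also do not obtain a purely additive violation together with an absolute constant saving. Both questions remain open.

{\bf Organization.}
Section~\ref{sec:overview} describes the two earlier methods on which we build and explains how we join them. Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:proof} proves the main theorem.

\section{Technique overview}\label{sec:overview}

Section~\ref{sec:ov_bd} recalls the degree-bounded version of Christofides' algorithm. Section~\ref{sec:ov_kko} recalls the slack vectors of the max-entropy analysis. Section~\ref{sec:ov_ours} outlines our proof. Throughout, $x$ is an optimal solution of Eq.~\eqref{eq:lp}.

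\subsection{The degree-bounded Christofides framework}\label{sec:ov_bd}

{\bf Step 1: A tree that uses half of each bound.}
The vector $x$ dominates a fractional spanning tree of degree at most $b_v/2+1$. The theorem of Singh and Lau \cite{sl15} rounds it without increasing the cost and adds at most one to each degree.

{\bf Step 2: A join that uses the other half.}
The vector $x/2$ is a fractional parity correction for every tree, and its degree is at most $b_v/2$. Matching theory rounds it while nearly preserving all degrees. This combination of a degree-bounded tree and a degree-bounded join is the approach of \cite{fm22,lka26}.

\subsection{The max-entropy slack vector}\label{sec:ov_kko}

KKO sample a maximum-entropy tree $T$ and perturb $x/2$ by a random vector of negative mean. The perturbed vector still covers every cut that $T$ crosses an odd number of times. We use the quantitative version of this construction from \cite{song26}. Its guarantee is tied to the parities of $T$. Replacing one edge of $T$ can change the parity of many near-minimum cuts, and each of them may then be short of one unit.

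\subsection{Summary of our approach}\label{sec:ov_ours}

{\bf Step 1: Either the relaxed bounds save money, or $x$ is almost a minimum spanning tree.}
We allow the tree $\gamma b_v$ additional edges at $v$. If this lowers the cost of the tree noticeably, the method of Section~\ref{sec:ov_bd} already beats $3/2$. Otherwise the Lagrange multipliers of the degree constraints are small. After they are added to the costs, $x$ is barely more expensive than a minimum spanning tree. It follows that almost all the cost lies on edges that belong, at both endpoints, to the most expensive two units of $x$.

{\bf Step 2: Prune the max-entropy tree and reconnect it.}
We delete from $T$ all other edges. We also delete every edge at a vertex whose degree is far above its mean. At most $24$ edges remain at any vertex. Since $x$ is almost a minimum spanning tree, the remainder can be reconnected with degree at most $b_v/2+2$ for essentially the cost of the deleted edges.

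{\bf Step 3: Repair the slack vector without concentrating it.}
A cut whose parity has changed contains a changed edge, so it would be enough to put a small weight on each changed edge. This fails at an overloaded vertex, where the number of deleted edges is unbounded. For these edges we prove a spreading lemma (Lemma~\ref{lem:spread}). It assigns to each edge $e$ a set $M(e)$ of $x$-mass at most $4.4$. Whenever a near-minimum cut contains an edge $f$, the edges $e$ of that cut with $f\in M(e)$ have mass at least $0.8$. We raise $e$ in proportion to $x_e$ when $M(e)$ contains an edge deleted at an overloaded vertex. This repair is cheap in expectation and has bounded degree in every outcome. The sets $M(e)$ play a role similar to the repair sets of \cite{kko22}, but their construction does not need the polygon representation.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:notation} lists our conventions. Section~\ref{sec:rounding} states the rounding theorems for trees and joins. Section~\ref{sec:maxent} transfers the max-entropy tree and its slack vector to a solution with arbitrary degrees.

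\subsection{Notation}\label{sec:notation}

We assume that $G$ is simple, that $n:=|V|\geq3$, and that Eq.~\eqref{eq:lp} is feasible. We fix an optimal solution $x$, discard the edges outside its support, and put $L:=c(x)=\LP$. Lowering a coordinate to $2$ preserves feasibility, so we may assume $x\leq2$.

The edges with exactly one endpoint in $S$ form the cut $\delta(S)$, and $E(S,S')$ denotes the edges between disjoint sets $S$ and $S'$. For an edge vector $z$ we write $z(F):=\sum_{e\in F}z_e$ and $c(z):=\sum_ec_ez_e$. For an edge set $F$, we denote its incidence vector by $\chi^F$, its degree at $v$ by $\deg_F(v)$, and the number of components of $(V,F)$ by $\cc(F)$. A \emph{parity correction} for $F$ is a multiset $J$ such that $\deg_F(v)+\deg_J(v)$ is even for every $v$. A vector $y\geq0$ is a \emph{fractional parity correction} for $F$ if $y(\delta(S))\geq1$ whenever $|F\cap\delta(S)|$ is odd.

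\subsection{Rounding with degree bounds}\label{sec:rounding}

The LP solution contains a fractional tree of about half its degree.

\begin{lemma}[Half-degree tree]\label{lem:half}
There is a convex combination $w^0$ of spanning trees with $w^0\leq x$ and $w^0(\delta(v))\leq b_v/2+1$ for every $v$.
\end{lemma}

\begin{proof}
Replace each edge $e$ by two opposite arcs of capacity $x_e/2$ and fix a root. At least one unit enters every nonempty set that avoids the root. By Edmonds' description of the arborescence polyhedron \cite[Chapter~52]{schrijver03}, the capacities dominate a convex combination of spanning arborescences. Each arborescence has in-degree at most one at $v$, and the mean out-degree is at most $x(\delta(v))/2$. Forget the orientations.
\end{proof}

We use the matroid form of the Singh--Lau theorem, because we will bound degrees at the original vertices after contracting edges.

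\begin{lemma}[Degree-bounded bases \cite{kls12}]\label{lem:kls}
Consider a matroid with element costs and a family of element sets $D_i$ with integer bounds $g_i$, where each element lies in at most two of the sets. Suppose that some point $w$ of the base polytope satisfies $w(D_i)\leq g_i$ for all $i$. Then one can find in polynomial time a basis $A$ with $|A\cap D_i|\leq g_i+1$ for all $i$, whose cost is at most that of every such $w$.
\end{lemma}

The corresponding statement for joins is classical and is also used in \cite{fm22,lka26}.

\begin{lemma}[Degree-bounded joins]\label{lem:join}
Given an edge set $F$ and rationals $a_v\geq b_v/2$, one can find in polynomial time a parity correction $J$ for $F$ with $\deg_J(v)<a_v+2$ for all $v$. Moreover, $c(J)\leq c(y)$ for every fractional parity correction $y$ for $F$ that satisfies $y(\delta(v))\leq a_v$ for all $v$.
\end{lemma}

\begin{proof}
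Let $q_v$ be the least integer with $q_v\geq a_v$ and $q_v\equiv\deg_F(v)\pmod2$. Add a loop of cost zero at every vertex. By Edmonds' theorem \cite[Chapter~31]{schrijver03}, the polytope of perfect $q$-matchings is described by nonnegativity, the degree equations, and the requirement that $\delta(S)$ carries at least one unit whenever $q(S)$ is odd. Since $q(S)\equiv|F\cap\delta(S)|\pmod2$, every $y$ in the statement extends to a point of this polytope by putting $(q_v-y(\delta(v)))/2$ on the loop at $v$. The polytope is nonempty because $y=x/2$ qualifies. Compute a cheapest perfect $q$-matching and remove its loops.
\end{proof}

\subsection{The max-entropy tree and its slack vector}\label{sec:maxent}

A \emph{subtour solution} is a nonnegative edge vector with value exactly $2$ at every vertex and at least $2$ on every cut. Suppose that it has an edge $e_0$ of value one. Its restriction $\tilde x$ to the other edges then lies in the spanning-tree polytope \cite{kko21}. Let $\tilde T$ have the maximum-entropy distribution on spanning trees with marginals $\tilde x$. The following theorem is our only input from the analysis of metric TSP.

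\begin{theorem}[Slack vector \cite{kko21,kko22,song26}]\label{thm:slack}
There are absolute constants $3.45\cdot10^{-10}<\beta<3.46\cdot10^{-10}$ and $B>2.78\cdot10^{-18}$, and a random vector $Z$ jointly distributed with $\tilde T$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\tilde x(\delta(S))/2+Z(\delta(S))\geq1$ whenever $e_0\notin\delta(S)$ and $|\tilde T\cap\delta(S)|$ is odd;
\item $Z_e\geq-\beta\tilde x_e$ and $\E[Z_e]\leq-B\tilde x_e$ for every edge $e$;
\item $Z_e\leq20\beta\tilde x_e$ for every edge $e$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the layered slack certificate of \cite[Lemma~4.58]{song26}. Part (c) is not displayed there, so we indicate how it follows from the construction. The vector $Z$ is a sum of layers whose amplitudes add up to $\beta$. By \cite[Lemma~4.56]{song26}, a layer of amplitude $a$ is at most $\rho(W-\E[W])+r^{(2)}$, where $0<\rho\leq2$ and $W\geq-a\tilde x$ is an average of vectors $s^{\rm pay}+r^{(1)}$. The repair vectors $r^{(1)}$ and $r^{(2)}$ are each at most $3a\tilde x$ by their definitions \cite[Lemmas~4.52--4.54]{song26}.

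The payment $s^{\rm pay}$ is at most its increase term, defined in \cite[Section~7]{kko21}, and every reduction is at most $a\tilde x_e$. The increase of a top bundle is at most $a$ times the sum of its two matching values. By \cite[Lemma~4.39]{song26} this is at most $2a$ times the mass of the bundle, and it is shared in proportion to $\tilde x$. The increase of a bottom edge $e$ is at most $1.01\tilde x_e$ times the total reduction on one cut of mass at most $2.01$. Thus $s^{\rm pay}\leq3a\tilde x$, and the layer is at most $2(6+1)a\tilde x+3a\tilde x\leq20a\tilde x$.

Our solution $x$ need not have degree two, so we detach its vertices before applying the theorem. A \emph{refinement} replaces every edge by parallel edges of the same cost and divides its $x$-value among them.

\begin{lemma}[Max-entropy subgraph]\label{lem:interface}
One can compute in polynomial time a refinement with $x\leq1$ on which there are a random edge set $T$ and a random vector $Y$ with the following properties.
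\begin{enumerate}[label=(\alph*)]
\item $(V,T)$ is connected, $\Pr[e\in T]=x_e$, and $\Pr[F\subseteq T]\leq\prod_{e\in F}x_e$ for every edge set $F$.
\item $|Y_e|\leq x_e$ and $\E[Y_e]\leq-4\cdot10^{-10}x_e$ for every edge $e$.
\item For $0\leq t\leq6\cdot10^{-9}$, the vector $x/2+tY$ is a fractional parity correction for $T$.
\end{enumerate}
For every fixed $\xi>0$, one can sample in polynomial time a connected spanning edge set whose law is within total variation distance $\xi$ of that of $T$.
\end{lemma}

\begin{proof}
To \emph{pinch} edges of total mass one, we add a new vertex $v'$ and replace each chosen amount of an edge $uw$ by the same amount of $uv'$ and of $v'w$. The new vertex has degree two, the other degrees do not change, and all cuts keep value at least two.

Process the original vertices one at a time, and put $d:=x(\delta(v))\geq2$. By Lov\'asz's splitting-off theorem, we can split off $v$ completely while keeping every cut of the remaining vertices at value at least two. The capacitated version runs in polynomial time and preserves a common denominator once all scaled degrees are even \cite{frank92}. The split edges, which may include loops, have total mass $d/2\geq1$. Pinch them in groups of mass one. If the last group has mass $m<1$, complete it with mass $1-m$ taken from the edges at the first new vertex. We call the $\lceil d/2\rceil\leq n$ new vertices the \emph{copies} of $v$.

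The result is a subtour solution on at most $n^2$ vertices. For $u\ne v$, the mass between the copies of $u$ and the copies of $v$ is $x_{uv}$. As in \cite{kko21}, replace one copy by two copies that each receive half of every incident edge, and join them by an edge $e_0$ of value one. Let $\tilde x$, $\tilde T$, and $Z$ be as above.

Now identify all copies of each vertex and delete the loops, including $e_0$. This gives a refinement of $x$ with values at most one. Let $T$ be the image of $\tilde T$ and let $Y$ be the restriction of $Z/(20\beta)$. The max-entropy law is a limit of weighted uniform spanning-tree laws. These are determinantal, so Hadamard's inequality gives the product bound in (a). Part (b) holds because $B/(20\beta)>4\cdot10^{-10}$. Every cut of $G$ lifts to a cut with the same edges that avoids $e_0$. Since $t<20\beta$, the vector $x/2+tY$ is a convex combination of $x/2$ and $x/2+Z$, which proves (c).

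Finally, the algorithm of \cite{agmos17} computes tree weights whose marginals approximate $\tilde x$ within any inverse-polynomial relative error. By the stability theorem of \cite{sv19}, such an error suffices for total variation distance $\xi$; see also \cite[Lemma~3.1]{song26}.
\end{proof}

From now on, $E$ and $x$ refer to this refinement. A tour of the refinement is a tour of $G$ with the same cost and the same degrees.

\section{Proof of the upper bound}\label{sec:proof}

Section~\ref{sec:main} deduces the theorem from the guarantees for two candidate tours. Section~\ref{sec:params} fixes the parameters and constructs the first tour. Section~\ref{sec:prices} studies the degree prices, and Section~\ref{sec:prune} prunes and reconnects the max-entropy subgraph. Section~\ref{sec:spread} proves the spreading lemma. Section~\ref{sec:second} corrects parities and completes the second tour.

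\subsection{Proof of the main theorem}\label{sec:main}

The algorithm computes two tours and returns the cheaper one. Their costs depend in opposite ways on a number $\Delta\geq0$, which measures the saving from relaxing the degree bounds of the tree (Definition~\ref{def:params}).

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
For every fixed rational $0<\gamma\leq1$, there is a randomized polynomial-time algorithm that, whenever Eq.~\eqref{eq:lp} is feasible, returns a tour $H$ with
\[
\deg_H(v)<(1+\gamma)b_v+28\quad(v\in V),
\qquad
\E[c(H)]\leq\Big(\frac32-4\cdot10^{-19}\gamma^2\Big)\LP.
\]
In particular, if $b_v\leq b_*$ for all $v$ and a constant $b_*$, one obtains degrees at most $b_v+28$ and ratio $3/2-1.6\cdot10^{-18}/b_*^2$.
\end{theorem}

\begin{proof}
Let $H_1$ and $H_2$ be the tours of Lemmas~\ref{lem:first} and~\ref{lem:second}, and let $H$ be the cheaper one. Both satisfy the degree bound in every outcome. Put $\varepsilon:=4.5\cdot10^{-19}\gamma^2$.

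If $\Delta\geq\varepsilon L$, then Lemma~\ref{lem:first} gives $c(H)\leq(3/2-\varepsilon)L$. Otherwise $\Delta\leq\gamma L$. When $T$ has its exact law, Lemma~\ref{lem:second} then gives
\[
\E[c(H)]\leq\Big(\frac32-2.28\cdot10^{-18}\gamma+1.8\cdot10^{-18}\gamma\Big)L\leq\Big(\frac32-\varepsilon\Big)L.
\]
The cost of $H$ is a function of $T$ with values in $[0,3L/2]$, again by Lemma~\ref{lem:first}. Sampling $T$ within distance $\xi:=3\cdot10^{-20}\gamma^2$ therefore adds at most $4.5\cdot10^{-20}\gamma^2L$ to its expectation. This proves the first assertion.

For the second, take $\gamma=2/b_*$. Then $\deg_H(v)<b_v+30$, and both $\deg_H(v)$ and $b_v$ are even.
\end{proof}

\subsection{Parameters and the first tour}\label{sec:params}

We collect the quantities that are shared by the two constructions.

\begin{definition}[Parameters]\label{def:params}
Put
\[
t:=6\cdot10^{-9}\gamma,\qquad p:=10^{-12},\qquad g_v:=b_v/2+1+\lceil\gamma b_v\rceil.
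\]
Let $\tau$ be the minimum of $c(w)$ over all $w$ in the spanning-tree polytope with $w(\delta(v))\leq g_v$ for every $v$, and set $\Delta:=L-\tau$.
\end{definition}

The vector $w^0$ of Lemma~\ref{lem:half} is feasible for this program, so $\Delta\geq0$. The method of Section~\ref{sec:ov_bd} collects the whole of this saving.

\begin{lemma}[First tour]\label{lem:first}
One can find in polynomial time a tour $H_1$ with $c(H_1)\leq3L/2-\Delta$ and $\deg_{H_1}(v)<(1+\gamma)b_v+5$ for every $v$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:kls} gives a spanning tree of cost at most $\tau$ and degree at most $g_v+1<b_v/2+\gamma b_v+3$. Lemma~\ref{lem:join}, with $a_v=b_v/2$ and $y=x/2$, gives a parity correction of cost at most $L/2$ and degree less than $b_v/2+2$.
\end{proof}

\subsection{Degree prices and principal edges}\label{sec:prices}

We now describe what a small value of $\Delta$ says about $x$. Write $\mst(c')$ for the cost of a minimum spanning tree under costs $c'$. By LP duality, we can compute prices $\lambda_v\geq0$ such that
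\begin{equation}\label{eq:dual}
\tau=\mst(c')-\sum_v\lambda_vg_v,
\qquad c'_e:=c_e+\lambda_u+\lambda_v\quad(e=uv).
\end{equation}
Define $\sigma:=c'(x)-\mst(c')$.

\begin{lemma}[Small prices]\label{lem:prices}
We have $c'(x)-c(x)\leq\Delta/\gamma$ and $\sigma\leq2\Delta/\gamma$.
\end{lemma}

\begin{proof}
Since $\mst(c')\leq c'(w^0)$, Eq.~\eqref{eq:dual} and Lemma~\ref{lem:half} give
\[
\tau\leq c(w^0)-\sum_v\lambda_v\big(g_v-w^0(\delta(v))\big)\leq L-\gamma\sum_v\lambda_vb_v.
\]
Hence $c'(x)-c(x)=\sum_v\lambda_vx(\delta(v))\leq\sum_v\lambda_vb_v\leq\Delta/\gamma$. Also $\mst(c')\geq\tau$, so $\sigma\leq L+\Delta/\gamma-\tau\leq2\Delta/\gamma$.
\end{proof}

For an edge set $F$ and $\theta\geq0$, let $F_{\leq\theta}$ and $F_{>\theta}$ consist of its edges with $c'_e\leq\theta$ and $c'_e>\theta$, respectively. Put $\kappa(\theta):=\cc(E_{\leq\theta})$. We will use the standard identities
\begin{equation}\label{eq:layers}
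c'(z)=\int_0^\infty z(E_{>\theta})\,d\theta,
\qquad
\mst(c')=\int_0^\infty(\kappa(\theta)-1)\,d\theta,
\end{equation}
the second of which follows from Kruskal's algorithm.

\begin{definition}[Principal and secondary edges]
At each vertex $v$, list $\delta(v)$ in order of nonincreasing $c'$. Let $P_v$ be the shortest initial segment with $x(P_v)\geq2$. Its edges are \emph{principal at $v$}. An edge is \emph{secondary} if it fails to be principal at one or both endpoints. Let $E^0$ be the set of secondary edges.
\end{definition}

Because $x\leq1$, we have $2\leq x(P_v)<3$. Secondary edges can carry most of the mass of $x$, but their cost is controlled by $\sigma$.

\begin{lemma}[Cost of secondary edges]\label{lem:secondary}
We have $\sum_{e\in E^0}c'_ex_e\leq2\sigma$.
\end{lemma}

\begin{proof}
Fix $\theta$ and put
\[
h_v:=x(\delta(v)_{>\theta}),\qquad \ell_v:=x\big((\delta(v)\setminus P_v)_{>\theta}\big).
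\]
Always $h_v\geq\ell_v$. If $\ell_v>0$, then $P_v\subseteq E_{>\theta}$, and so $h_v\geq2+\ell_v$.

Suppose that $\kappa(\theta)\geq2$, and let $K$ be a component of $(V,E_{\leq\theta})$. We claim that $\sum_{v\in K}h_v\geq2+\sum_{v\in K}\ell_v$. If some $v\in K$ has $\ell_v>0$, this follows from the preceding bounds. Otherwise it follows from $\sum_{v\in K}h_v\geq x(\delta(K))\geq2$. Summing over the components gives
\[
x(E_{>\theta})=\frac12\sum_vh_v\geq\kappa(\theta)-1+\frac12\sum_v\ell_v\geq\kappa(\theta)-1+\frac12x(E^0_{>\theta}).
\]
The same display holds when $\kappa(\theta)=1$, since $h_v\geq\ell_v$. Integrate it and apply Eq.~\eqref{eq:layers}.
\end{proof}

\subsection{Pruning and reconnection}\label{sec:prune}

We keep only those edges of $T$ that are principal at both ends and avoid the vertices of unusually large degree.

\begin{definition}[Pruned subgraph]\label{def:prune}
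A vertex $v$ is \emph{overloaded} if $|T\cap P_v|>24$ or $\deg_T(v)>20b_v$. Let $\Phi$ be the set of edges of $T$ that have an overloaded endpoint. Put
\[
R:=\Phi\cup(T\cap E^0),\qquad Q:=T\setminus R.
\]
\end{definition}

An overloaded vertex meets no edge of $Q$ or of $R\setminus\Phi$. At any other vertex $v$, the edges of $Q$ belong to $T\cap P_v$. Therefore, in every outcome,
\begin{equation}\label{eq:pruned}
\deg_Q(v)\leq24,\qquad\deg_{R\setminus\Phi}(v)\leq20b_v\qquad(v\in V).
\end{equation}
We need overloading to be unlikely relative to the marginal of each edge, including edges whose marginal is very small.

\begin{lemma}[Overload probability]\label{lem:overload}
Every edge $f$ satisfies $\Pr[f\in\Phi]\leq px_f$.
\end{lemma}

\begin{proof}
For an edge set $D$ and an integer $m$, a union bound over the $m$-element subsets of $D\setminus\{f\}$ and Lemma~\ref{lem:interface}(a) give
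\[
\Pr\big[f\in T,\ |T\cap(D\setminus\{f\})|\geq m\big]\leq x_f\frac{x(D)^m}{m!}.
\]
Let $v$ be an endpoint of $f$. If $f\in T$ and $v$ is overloaded, then this event occurs for $(D,m)=(P_v,24)$ or for $(D,m)=(\delta(v),20b_v)$. The corresponding factors are at most
\[
\frac{3^{24}}{24!}<4.6\cdot10^{-13},
\qquad
\frac{b_v^{20b_v}}{(20b_v)!}\leq\Big(\frac{\mathrm e}{20}\Big)^{40}<10^{-34},
\]
where we used $m!\geq(m/\mathrm e)^m$ and $b_v\geq2$. Adding over both endpoints gives a factor below $10^{-12}$.
\end{proof}

The deleted edges would reconnect $Q$, but they may have large degree. The next lemma replaces them by edges of small degree at an additional cost of at most $\sigma$.

\begin{lemma}[Degree-bounded reconnection]\label{lem:reconnect}
For every connected spanning edge set $T$, one can find in polynomial time an edge set $A$, disjoint from $Q$, such that $Q\cup A$ connects $V$ and
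\[
\deg_A(v)\leq b_v/2+2\quad(v\in V),\qquad c'(A)\leq c'(R)+\sigma.
\]
\end{lemma}

\begin{proof}
Keep $T$ fixed and let $F$ be a random spanning tree with marginals $w^0$. Starting from $Q$, scan the edges of $F$ in order of nondecreasing $c'$ and add each edge that joins two different components. The added edges form a basis $F'\subseteq F$ of the graphic matroid with $Q$ contracted. For every $\theta$,
\[
|F'_{>\theta}|=\cc(Q\cup F_{\leq\theta})-1.
\]
Adding $\cc(F_{\leq\theta})-\kappa(\theta)$ suitable edges to $F_{\leq\theta}$ gives it the same components as $E_{\leq\theta}$. Each added edge lowers a component count by at most one, so
\[
\cc(Q\cup F_{\leq\theta})\leq\cc(Q\cup E_{\leq\theta})+\cc(F_{\leq\theta})-\kappa(\theta).
\]
Since $Q\cup R$ is connected, $\cc(Q\cup E_{\leq\theta})\leq|R_{>\theta}|+1$. Since $F$ is a tree, $\cc(F_{\leq\theta})=|F_{>\theta}|+1$. Consequently,
\[
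|F'_{>\theta}|\leq|R_{>\theta}|+|F_{>\theta}|-(\kappa(\theta)-1).
\]
By Eq.~\eqref{eq:layers}, $c'(F')\leq c'(R)+c'(F)-\mst(c')$.

The vector $w:=\E[\chi^{F'}]$ lies in the base polytope of the contracted matroid. Since $w\leq w^0\leq x$, it satisfies $w(\delta(v))\leq b_v/2+1$ and $c'(w)\leq c'(R)+\sigma$. Apply Lemma~\ref{lem:kls} with costs $c'$ and the sets $\delta(v)\setminus Q$.
\end{proof}

\subsection{Spreading a repair over near-minimum cuts}\label{sec:spread}

This subsection uses only the fact that every cut has $x$-value at least two. We start with a consequence of the standard three-set inequality for cuts, which is familiar from the study of near-minimum cuts \cite{benczur95}.

\begin{lemma}[Two sets suffice]\label{lem:two}
Let $\mathcal F$ be a nonempty family of proper subsets of $V$ that contain a common vertex and satisfy $x(\delta(X))<8/3$. Then $\bigcup\mathcal F$ is the union of at most two members of $\mathcal F$.
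\end{lemma}

\begin{proof}
Take a minimal subfamily with the same union, and suppose that it has three distinct members $X_1,X_2,X_3$. Let $D_0:=X_1\cap X_2\cap X_3$, and for $i=1,2,3$ let $D_i$ be the part of $X_i$ outside the other two sets. These four sets are disjoint. The first is nonempty by hypothesis and the others by minimality.

Label each vertex by its membership pattern in $\{0,1\}^3$. The sets $D_i$ correspond to the four patterns of odd weight. An edge whose endpoint labels differ in $k$ positions lies in $k$ of the cuts $\delta(X_i)$. For $k=0,1,2,3$, it lies in at most $0,1,2,1$ of the cuts $\delta(D_i)$, respectively. Hence
\[
8\leq\sum_{i=0}^3x(\delta(D_i))\leq\sum_{i=1}^3x(\delta(X_i))<8,
\]
a contradiction.
\end{proof}

A single edge may lie in many near-minimum cuts, whose union can have unbounded mass. Nevertheless, it is enough for each edge to respond to a set of constant mass.

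\begin{lemma}[Spreading lemma]\label{lem:spread}
There are edge sets $M(e)$, $e\in E$, with $x(M(e))\leq4.4$ and the following property. For every cut with $x(\delta(S))\leq2.1$ and every $f\in\delta(S)$,
\[
x\big(\{e\in\delta(S):f\in M(e)\}\big)\geq0.8.
\]
\end{lemma}

\begin{proof}
Fix a vertex $r$ and call a nonempty subset of $V\setminus\{r\}$ a \emph{shore}. Every cut is the boundary of a shore. If shores $X$ and $X'$ intersect, then their union and intersection are shores, so submodularity gives
\begin{equation}\label{eq:uncross}
\max\{x(\delta(X\cup X')),\,x(\delta(X\cap X'))\}\leq x(\delta(X))+x(\delta(X'))-2.
\end{equation}

{\bf Definition of the sets.}
For distinct vertices $i,j$, let $U(i,j)$ be the union of all shores $X$ with $i\in X$, $j\notin X$, and $x(\delta(X))\leq2.1$. It is empty if there is no such shore. By Lemma~\ref{lem:two} and Eq.~\eqref{eq:uncross}, $x(\delta(U(i,j)))\leq2.2$. For an edge $e=ij$, put
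\[
M(e):=\delta(U(i,j))\cup\delta(U(j,i)).
\]
Then $x(M(e))\leq4.4$.

{\bf A heavy part of the cut.}
Let $S$ be a shore with $x(\delta(S))\leq2.1$, and let $f=uw$ with $u\in S$ and $w\notin S$. Let $\mathcal I$ be the family of shores $X\supseteq S\cup\{w\}$ with $x(\delta(X))\leq2.2$. Let $I$ be their intersection, with $I:=V$ if $\mathcal I$ is empty. We claim that
\begin{equation}\label{eq:heavy}
x(E(S,I\setminus S))\geq0.8.
\end{equation}
If $I=V$, the left side is $x(\delta(S))\geq2$. Otherwise the complements of the members of $\mathcal I$ all contain $r$, so Lemma~\ref{lem:two} shows that $I$ is the intersection of at most two members. Thus $x(\delta(I))\leq2.4$ by Eq.~\eqref{eq:uncross}. The set $I\setminus S$ contains $w$ and is therefore a shore. It follows that
\[
2x(E(S,I\setminus S))=x(\delta(S))+x(\delta(I\setminus S))-x(\delta(I))\geq1.6.
\]

{\bf Every edge in this part responds to $f$.}
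Let $e=ij$ with $i\in S$ and $j\in I\setminus S$. Then $S\subseteq U(i,j)$, so $u\in U(i,j)$. Suppose that also $w\in U(i,j)$. Then some shore $X$ with $x(\delta(X))\leq2.1$ contains $i$ and $w$ but not $j$. The shores $S$ and $X$ meet in $i$, so Eq.~\eqref{eq:uncross} gives $S\cup X\in\mathcal I$. But $j\notin S\cup X$, contrary to $j\in I$. Hence $f\in\delta(U(i,j))\subseteq M(e)$, and Eq.~\eqref{eq:heavy} completes the proof.
\end{proof}

\subsection{Parity correction and the second tour}\label{sec:second}

Let $T':=Q\cup A$, with $A$ from Lemma~\ref{lem:reconnect}. We adapt the slack vector of $T$ to $T'$ by two additions. The changed edges outside $\Phi$ receive weight directly, and the edges of $\Phi$ are handled through the sets $M(e)$. Define
\[
z_e:=\begin{cases}x_e&\text{if }M(e)\cap\Phi\ne\varnothing,\\0&\text{otherwise,}\end{cases}
\qquad
y:=\frac x2+tY+2t\big(\chi^{R\setminus\Phi}+\chi^A\big)+\frac52tz.
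\]

\begin{lemma}[Repaired slack vector]\label{lem:repair}
In every outcome, $y$ is a fractional parity correction for $T'$, and $y(\delta(v))\leq b_v/2+\gamma b_v$ for every $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interface}(b), $x/2+tY\geq(1/2-t)x$. In particular, $y\geq0$. Let $|T'\cap\delta(S)|$ be odd. If $x(\delta(S))>2.1$, then $y(\delta(S))\geq2.1(1/2-t)\geq1$. Assume now that $x(\delta(S))\leq2.1$. The first two terms of $y$ contribute at least $1-2t$ to this cut, and there are three cases.
\begin{enumerate}[label=(\roman*)]
\item If $\delta(S)$ meets $(R\setminus\Phi)\cup A$, then the third term contributes at least $2t$.
\item If $\delta(S)$ contains an edge of $\Phi$, then $z(\delta(S))\geq0.8$ by Lemma~\ref{lem:spread}. The last term contributes at least $2t$.
\item Otherwise $T'\cap\delta(S)=T\cap\delta(S)$. By Lemma~\ref{lem:interface}(c), the first two terms already contribute at least one.
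\end{enumerate}

For the degrees, use $Y\leq x$, $z\leq x$, Eq.~\eqref{eq:pruned}, and $\deg_A(v)\leq b_v/2+2\leq3b_v/2$. They give
\[
y(\delta(v))\leq\frac{b_v}2+tb_v+2t\Big(20+\frac32\Big)b_v+\frac52tb_v\leq\frac{b_v}2+47tb_v\leq\frac{b_v}2+\gamma b_v.\qedhere
\]
\end{proof}

It remains to round $y$ and to compare the cost of the two additions with the saving from $Y$.

\begin{lemma}[Second tour]\label{lem:second}
From any connected spanning edge set $T$, one can compute in polynomial time a tour $H_2$ with $\deg_{H_2}(v)<(1+\gamma)b_v+28$ for every $v$. If $\Delta\leq\gamma L$ and $T$ has the exact law of Lemma~\ref{lem:interface}, then
\[
\E[c(H_2)]\leq\Big(\frac32-2.28\cdot10^{-18}\gamma\Big)L+\frac{4\Delta}\gamma.
\]
\end{lemma}

\begin{proof}
Compute $T'=Q\cup A$, and apply Lemma~\ref{lem:join} to $T'$ with $a_v=b_v/2+\gamma b_v$. Let $J$ be the resulting parity correction and let $H_2$ be the multiset union of $T'$ and $J$. This computation does not use $Y$ or the sets $M(e)$. The multiset $H_2$ is a tour, and
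\[
\deg_{H_2}(v)<24+\Big(\frac{b_v}2+2\Big)+\Big(\frac{b_v}2+\gamma b_v+2\Big)=(1+\gamma)b_v+28.
\]
Under the exact law, Lemmas~\ref{lem:join} and~\ref{lem:repair} give $c(J)\leq c(y)$ in every outcome.

{\bf The connected subgraph.}
Since $c\leq c'$ and $R\subseteq T$, Lemma~\ref{lem:reconnect} gives
\[
c(T')\leq c(T)-c(R)+c'(R)+\sigma\leq c'(T)+\sigma.
\]
By Lemma~\ref{lem:prices},
\begin{equation}\label{eq:treecost}
\E[c(T')]\leq c'(x)+\sigma\leq L+3\Delta/\gamma.
\end{equation}

{\bf The direct repair.}
The hypothesis $\Delta\leq\gamma L$ and Lemma~\ref{lem:prices} give $c'(x)\leq2L$. Lemmas~\ref{lem:secondary} and~\ref{lem:overload} therefore give $\E[c'(R)]\leq2\sigma+2pL$. Using Lemma~\ref{lem:reconnect} once more,
\[
\E[c(R\setminus\Phi)+c(A)]\leq2\E[c'(R)]+\sigma\leq5\sigma+4pL.
\]

{\bf The spread repair.}
The sets $M(e)$ do not depend on $T$. By Lemmas~\ref{lem:overload} and~\ref{lem:spread},
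\[
\Pr[M(e)\cap\Phi\ne\varnothing]\leq p\,x(M(e))\leq4.4p,
\]
so $\E[c(z)]\leq4.4pL$.

{\bf The total.}
Together with Lemma~\ref{lem:interface}(b), these estimates give
\begin{align*}
\E[c(y)]&\leq\frac L2-4\cdot10^{-10}tL+2t(5\sigma+4pL)+11tpL\\
&=\frac L2-3.81\cdot10^{-10}tL+10t\sigma\\
&\leq\frac L2-2.28\cdot10^{-18}\gamma L+\frac\Delta\gamma.
\end{align*}
The last step uses $t=6\cdot10^{-9}\gamma$ and $10t\sigma\leq20t\Delta/\gamma\leq\Delta/\gamma$. Adding Eq.~\eqref{eq:treecost} proves the lemma.
\end{proof}

\end{document}
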